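\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ii}{\mathrm{i}}

\title{Correlation Functions of the Schur Process, One Point at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Okounkov and Reshetikhin showed that the correlation functions of the Schur process are minors of a kernel given by a double contour integral. We give a short proof of this theorem by induction on the number of points. Adding a point at the earliest time amounts to deleting some terms from a Schur expansion, and one residue computation shows that this deletion adds a row and a column to a Cauchy determinant.
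\end{abstract}

\section{Introduction}

\subsection{Background and Results}

A {\itshape partition} is a sequence of integers $\lambda = (\lambda_1 \ge \lambda_2 \ge \cdots \ge 0)$ with finitely many nonzero terms. We write $\ell(\lambda)$ for the number of these terms, $|\lambda|$ for their sum, and $\mathbb{Y}$ for the set of partitions. An {\itshape alphabet} is a finite list of variables or numbers, with repetitions allowed. For alphabets $X$ and $Y$, we write $s_\lambda(X)$ and $s_{\lambda/\mu}(X)$ for the Schur and skew Schur polynomials, and we put
\[
F(X;Y) = \prod_{x \in X} \prod_{y \in Y} \frac{1}{1-xy}, \qquad F(X;z) = \prod_{x \in X} \frac{1}{1-xz}.
\]

Fix alphabets $X^{(1)}, \ldots, X^{(m)}, Y^{(1)}, \ldots, Y^{(m)}$ of numbers in $[0,1)$. The {\itshape Schur process} \cite{OR} is the probability measure on pairs of sequences $\lambda = (\lambda^{(1)}, \ldots, \lambda^{(m)}) \in \mathbb{Y}^m$ and $\mu = (\mu^{(1)}, \ldots, \mu^{(m-1)}) \in \mathbb{Y}^{m-1}$ given by $\mathbf{S}(\lambda,\mu) = \mathcal{W}(\lambda,\mu)/Z$, where
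\begin{align*}
\mathcal{W}(\lambda,\mu) &= s_{\lambda^{(1)}}\big(X^{(1)}\big) \left( \prod_{k=1}^{m-1} s_{\lambda^{(k)}/\mu^{(k)}}\big(Y^{(k)}\big) \, s_{\lambda^{(k+1)}/\mu^{(k)}}\big(X^{(k+1)}\big) \right) s_{\lambda^{(m)}}\big(Y^{(m)}\big), \\
Z &= \prod_{1 \le j \le k \le m} F\big(X^{(j)};Y^{(k)}\big).
\end{align*}
The superscript plays the role of time. The case $m=1$ is the {\itshape Schur measure} of Okounkov \cite{O}.

A partition $\nu$ is encoded by the set of occupied sites $\mathcal{X}(\nu) = \{\nu_j - j : j \ge 1\} \subset \mathbb{Z}$, and a sequence $\lambda \in \mathbb{Y}^m$ by the set $\mathfrak{S}(\lambda) = \{(s,i) : i \in \mathcal{X}(\lambda^{(s)})\}$. The {\itshape correlation function} of a finite set $T \subset \{1,\ldots,m\} \times \mathbb{Z}$ is
\begin{equation}
\label{rho}
\rho_{\mathbf{S}}(T) = \frac{1}{Z} \sum_{\lambda,\mu} \mathbf{1}_{T \subseteq \mathfrak{S}(\lambda)} \, \mathcal{W}(\lambda,\mu).
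\end{equation}

To state the theorem, let $X^{[1,s]}$ be the concatenation of $X^{(1)}, \ldots, X^{(s)}$, let $Y^{[s,m]}$ be the concatenation of $Y^{(s)}, \ldots, Y^{(m)}$, and put
\[
\Phi_s(z) = \frac{F\big(X^{[1,s]};z\big)}{F\big(Y^{[s,m]};z^{-1}\big)}.
\]
Let $\theta < 1$ be the largest entry of the $2m$ alphabets. If they have no positive entry, put $\theta = 0$ and $\theta^{-1} = \infty$. Every contour in this paper is a positively oriented circle centered at $0$, and $\ii = \sqrt{-1}$.

\begin{thm}[Okounkov--Reshetikhin]
\label{process}
For $(s,i), (t,j) \in \{1,\ldots,m\} \times \mathbb{Z}$, let
\begin{equation}
\label{kernel}
K(s,i;t,j) = \frac{1}{(2\pi\ii)^2} \oint\oint \frac{\Phi_s(z)}{\Phi_t(w)} \, \frac{w^j z^{-i-1}}{z-w} \, dw \, dz,
\end{equation}
where $\theta < |w| < |z| < \theta^{-1}$ if $s \le t$, and $\theta < |z| < |w| < \theta^{-1}$ if $s > t$. Then every set $T = \{(a_1,b_1), \ldots, (a_d,b_d)\}$ of $d$ points in $\{1,\ldots,m\} \times \mathbb{Z}$ satisfies
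\[
\rho_{\mathbf{S}}(T) = \det\big[K(a_j,b_j;a_k,b_k)\big]_{j,k=1}^d.
\]
\end{thm}

\begin{rem}
This is Theorem 1.1.2 of \cite{A}, and its case $m=1$ is Theorem 1.1.1 there. The definition of $\mathcal{X}(\nu)$ printed in \cite{A} stops at $j = \ell(\nu)$, but the proof there also counts the zero parts, as do \cite{BR, OR}. They must be counted: if all the variables vanish, then $\lambda^{(1)}$ is empty, while $K(1,-1;1,-1) = 1$. The version of the theorem for infinitely many formal variables is deduced in Remark \ref{formal}.
\end{rem}

There are three main approaches to Theorem \ref{process}. Okounkov and Reshetikhin \cite{OR} work in the infinite wedge space. They identify the skew Schur functions with matrix elements of vertex operators, commute these operators with each other and with the fermions, and apply Wick's formula. Johansson \cite{J} and Borodin and Rains \cite{BR} use the Jacobi--Trudi identity to reach the setting of the Eynard--Mehta theorem. They must then invert a Gram matrix, which is done asymptotically or up to terms of high degree. Aggarwal \cite{A}, following a suggestion of Borodin and Corwin \cite[Remark 2.2.15]{BC}, applies Macdonald $q$-difference operators, with a separate $q$ for each point, and extracts coefficients in these parameters. As the operators do not act diagonally on skew Schur polynomials, he rewrites the weights as nested scalar products over auxiliary alphabets whose size tends to infinity. This device comes from \cite{BCGS}, and it is used again for the Pfaffian Schur process in \cite{G}.

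Our proof uses the projection $N_i$ that keeps $s_\nu$ if $i \in \mathcal{X}(\nu)$ and deletes it otherwise. Suppose that no point of $T$ is earlier than time $s$. Then the earlier partitions can be summed out, after which the alphabet $X^{[1,s]}$ enters the weight only through one ordinary Schur polynomial. So the point $(s,i)$ can be added to $T$ by applying $N_i$ in this alphabet (Lemma \ref{recursion}), and no operator ever acts on a skew polynomial. Moreover, $N_i$ sends a product $\prod_x f(x)$ to a double integral of products of the same form (Lemma \ref{projection}). We can therefore add the points one at a time, from the latest to the earliest.

Several ingredients are borrowed. In $n$ variables, $N_i$ is the coefficient of $q^{i+n}$ in the first Macdonald operator at $q=t$, and Lemma \ref{projection} is a coefficientwise form of the integral formula of Borodin and Corwin for that operator \cite[Section 2.2.3]{BC}. The idea of iterating such a formula on products is also theirs. In fermionic language, $N_i$ is the occupation number of a site, and the lemma is an instance of the boson--fermion correspondence \cite[Chapter 14]{K}; we prove it directly. Summing out the early partitions is the restriction property of \cite[Section 2.2]{OR}. Operators acting in nested sets of variables give multilevel moments in \cite[Section 4]{BCGS}, for ascending Macdonald processes, and in \cite[Section 4]{BG}, for Markov chains defined through Schur generating functions. Finally, Proposition \ref{integral} and the passage from it to the kernel are the last steps of \cite{A}; see \cite[Theorem 3.14]{BBNV} for a related multiple integral.

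Our contribution is the short route to that proposition. It needs no Fock space, Wick formula, Jacobi--Trudi identity, Eynard--Mehta theorem or matrix inversion. It also needs none of the parameters $q$, scalar products, limits or convergence estimates of \cite{A}. The only identities we quote are the bialternant formula, two basic summation formulas for skew Schur polynomials, and the Cauchy determinant.

Section 2.1 records these identities, and Section 2.2 computes the action of $N_i$ on products. Section 3.1 gives the recursion for the correlation functions, and Section 3.2 solves it.

\section{Projections of Symmetric Power Series}

\subsection{Schur Polynomials and Power Series}

The following facts are in \cite[Chapter I, Sections 3--5]{M}. Let $X = (x_1,\ldots,x_n)$ and $\Delta(X) = \prod_{j<k}(x_j - x_k)$. If $\ell(\nu) > n$, then $s_\nu(X) = 0$. The other Schur polynomials form a basis of the symmetric polynomials in $X$, and they are given by
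\begin{equation}
\label{bialternant}
\Delta(X) \, s_\nu(X) = \det\big[x_k^{\nu_j - j + n}\big]_{j,k=1}^n.
\end{equation}
The polynomial $s_{\nu/\kappa}$ has nonnegative coefficients, and it is zero or homogeneous of degree $|\nu| - |\kappa|$. It satisfies
\begin{equation}
\label{skew}
\sum_{\nu} s_\nu(X) \, s_{\nu/\kappa}(Y) = F(X;Y) \, s_\kappa(X), \qquad \sum_{\kappa} s_\kappa(X) \, s_{\nu/\kappa}(X') = s_\nu(X,X').
\end{equation}
The Cauchy determinant is
\begin{equation}
\label{cauchy}
\det\left[\frac{1}{z_j - w_k}\right]_{j,k=1}^d = \prod_{j=1}^d \frac{1}{z_j - w_j} \prod_{1 \le j < k \le d} \frac{(z_j - z_k)(w_j - w_k)}{(z_j - w_k)(w_j - z_k)}.
\end{equation}

We identify a function that is holomorphic on the open unit polydisc with its Taylor series at the origin. Every integrand below, viewed as a function of the $x$-variables, is holomorphic on this polydisc, and it is jointly continuous in these and the integration variables. Its integral is then also holomorphic there, and it can be computed coefficient by coefficient.

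\subsection{The Projection of a Product}

A formal power series that is symmetric in $X = (x_1,\ldots,x_n)$ has a unique expansion $\sum_{\ell(\nu) \le n} c_\nu s_\nu(X)$, where the $c_\nu$ are constants or power series in other variables. For $i \in \mathbb{Z}$, define
\[
N_i^X \sum_\nu c_\nu \, s_\nu(X) = \sum_{\nu : \, i \in \mathcal{X}(\nu)} c_\nu \, s_\nu(X).
\]
This operator commutes with multiplication by any series not involving $X$. It acts separately on each finite-dimensional homogeneous component, so it also commutes with coefficientwise integration.

\begin{lem}
\label{projection}
Let $i \ge -n$ and $0 < r_2 < r_1 < 1$. Let $f$ be a rational function with no zeros or poles in the disc $|x| \le r_2^{-1}$, and let $G(X) = \prod_{k=1}^n f(x_k)$. Then
\begin{equation}
\label{action}
N_i^X G(X) = \frac{G(X)}{(2\pi\ii)^2} \oint_{|z|=r_1} \oint_{|w|=r_2} \frac{f(w^{-1})}{f(z^{-1})} \, \frac{F(X;z)}{F(X;w)} \, \frac{w^i z^{-i-1}}{z-w} \, dw \, dz.
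\end{equation}
\end{lem}

\begin{proof}
Let $\pi_k$ be the operator on power series that keeps only the monomials in which $x_k$ has exponent $i+n$. In each monomial of (\ref{bialternant}), the exponents are the distinct numbers $\nu_j - j + n$ with $1 \le j \le n$. Since $\nu_j - j < -n \le i$ for $j > n$, exactly one of these exponents equals $i+n$ if $i \in \mathcal{X}(\nu)$, and none does otherwise. Hence
\[
\Delta \cdot N_i^X G = \sum_{k=1}^n \pi_k(\Delta G).
\]
It therefore suffices to show that this sum is $\Delta$ times the right side of (\ref{action}). Both expressions are holomorphic on the unit polydisc, so we may take the $x_k$ to be distinct nonzero numbers in the unit disc.

By Cauchy's formula for a Taylor coefficient,
\begin{align}
\pi_k(\Delta G) &= \frac{x_k^{i+n}}{2\pi\ii} \oint_{|w|=r_2} (\Delta G)\big|_{x_k = w^{-1}} \, w^{i+n-1} \, dw \nonumber \\
&= \frac{\Delta G}{2\pi\ii} \oint_{|w|=r_2} w^i f(w^{-1}) \left( \frac{x_k^{i+1}}{f(x_k)} \prod_{l \ne k} \frac{1 - x_l w}{1 - x_l/x_k} \right) dw. \label{coefficient}
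\end{align}
The expression in parentheses is minus the residue at $z = x_k^{-1}$ of
\[
h(z) = \frac{z^{-i-1}}{(z-w) f(z^{-1})} \prod_{l=1}^n \frac{1 - x_l w}{1 - x_l z}.
\]
The points $x_k^{-1}$ are the only poles of $h$ in $|z| \ge r_1$, and $h(z) = O(|z|^{-i-n-2}) = O(|z|^{-2})$ at infinity. So the sum over $k$ of the expressions in parentheses is $(2\pi\ii)^{-1} \oint_{|z|=r_1} h(z) \, dz$. Summing (\ref{coefficient}) over $k$ now gives the claim.
\end{proof}

\section{Correlation Functions of the Schur Process}

Fix $T = \{(a_1,b_1), \ldots, (a_d,b_d)\}$. Reordering its points does not change the determinant in Theorem \ref{process}, so we assume that $a_1 \le \cdots \le a_d$. Appending zeros to $X^{(1)}$ changes neither $\mathbf{S}$ nor $K$, so we also assume that $X^{(1)}$ has at least $\max\{1, -b_1, \ldots, -b_d\}$ entries.

Keeping the numbers $\theta$ and $Y^{(1)}, \ldots, Y^{(m)}$ fixed, we now regard the entries of $X^{(1)}, \ldots, X^{(m)}$ as indeterminates. A nonzero weight $\mathcal{W}(\lambda,\mu)$ is homogeneous in them, of degree
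\[
|\lambda^{(1)}| + \sum_{k=1}^{m-1} \big( |\lambda^{(k+1)}| - |\mu^{(k)}| \big) \ge \max_k |\lambda^{(k)}|,
\]
where the inequality holds because $|\mu^{(k)}| \le \min\{|\lambda^{(k)}|, |\lambda^{(k+1)}|\}$. Only finitely many weights occur in each degree, so (\ref{rho}) defines $\rho_{\mathbf{S}}$ as a formal power series.

\subsection{Adding the Earliest Point}

Write $F_s = F\big(X^{[1,s]};Y^{[s,m]}\big)$.

\begin{lem}
\label{recursion}
We have $\rho_{\mathbf{S}}(\emptyset) = 1$. If $U$ is a finite subset of $\{s,\ldots,m\} \times \mathbb{Z}$ and $i \in \mathbb{Z}$, then $F_s \, \rho_{\mathbf{S}}(U)$ is symmetric in $X^{[1,s]}$, and
\begin{equation}
\label{step}
F_s \, \rho_{\mathbf{S}}\big(U \cup \{(s,i)\}\big) = N_i^{X^{[1,s]}} \big( F_s \, \rho_{\mathbf{S}}(U) \big).
\end{equation}
\end{lem}

\begin{proof}
The two identities (\ref{skew}), applied in turn, give
\begin{multline*}
\sum_{\lambda^{(k)}, \, \mu^{(k)}} s_{\lambda^{(k)}}\big(X^{[1,k]}\big) \, s_{\lambda^{(k)}/\mu^{(k)}}\big(Y^{(k)}\big) \, s_{\lambda^{(k+1)}/\mu^{(k)}}\big(X^{(k+1)}\big) \\
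= F\big(X^{[1,k]};Y^{(k)}\big) \, s_{\lambda^{(k+1)}}\big(X^{[1,k+1]}\big).
\end{multline*}
The condition $U \subseteq \mathfrak{S}(\lambda)$ does not involve the times before $s$, so we may perform these sums for $k = 1, \ldots, s-1$. The factors $F$ that they produce cancel the first product in
\[
Z = \prod_{k<s} F\big(X^{[1,k]};Y^{(k)}\big) \cdot F_s \cdot \prod_{s < j \le k \le m} F\big(X^{(j)};Y^{(k)}\big).
\]
Neither the last product nor the remaining factors of $\mathcal{W}$ involve $X^{[1,s]}$. Thus, for each $\nu \in \mathbb{Y}$,
\[
\frac{F_s}{Z} \sum_{\lambda,\mu : \, \lambda^{(s)} = \nu} \mathbf{1}_{U \subseteq \mathfrak{S}(\lambda)} \, \mathcal{W}(\lambda,\mu) = c_\nu \, s_\nu\big(X^{[1,s]}\big),
\]
where $c_\nu$ does not involve $X^{[1,s]}$. The sum of the left side over all $\nu$ is $F_s \, \rho_{\mathbf{S}}(U)$, and its sum over those $\nu$ with $i \in \mathcal{X}(\nu)$ is $F_s \, \rho_{\mathbf{S}}(U \cup \{(s,i)\})$. This proves the symmetry and (\ref{step}). For $s = m$ and $U = \emptyset$ we have $c_\nu = s_\nu(Y^{(m)})$, so the first identity in (\ref{skew}) with $\kappa$ empty gives $\rho_{\mathbf{S}}(\emptyset) = 1$.
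\end{proof}

\subsection{Proof of Theorem 1.1.1}

\begin{prop}
\label{integral}
On circles satisfying $1 > |z_1| > |w_1| > |z_2| > |w_2| > \cdots > |z_d| > |w_d| > \theta$, we have the identity of power series
\begin{equation}
\label{multiple}
\rho_{\mathbf{S}}(T) = \frac{1}{(2\pi\ii)^{2d}} \oint \cdots \oint \det\left[\frac{1}{z_j - w_k}\right]_{j,k=1}^d \prod_{k=1}^d \frac{\Phi_{a_k}(z_k)}{\Phi_{a_k}(w_k)} \, w_k^{b_k} z_k^{-b_k-1} \, dw_k \, dz_k.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $d$; the case $d=0$ is $\rho_{\mathbf{S}}(\emptyset) = 1$. For $d \ge 1$, let $s = a_1$ and $U = T \setminus \{(a_1,b_1)\}$. By induction, $\rho_{\mathbf{S}}(U)$ is an integral of the form (\ref{multiple}) in the variables $z_2, w_2, \ldots, z_d, w_d$. Call its integrand $J$. Since every $a_k$ is at least $s$, the series $F_s J$ is a factor not involving $X^{[1,s]}$ times
\[
\prod_{x \in X^{[1,s]}} f(x), \qquad \text{where} \quad f(x) = F\big(Y^{[s,m]};x\big) \prod_{k=2}^d \frac{1 - x w_k}{1 - x z_k}.
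\]
By the choice of circles, $f$ has no zeros or poles in the disc $|x| \le |w_1|^{-1}$.

Apply (\ref{step}) with $i = b_1$, move the projection inside the integral, and use Lemma \ref{projection} with $(z,w) = (z_1,w_1)$. This expresses $\rho_{\mathbf{S}}(T)$ as $(2\pi\ii)^{-2d}$ times the integral of
\begin{multline*}
J \cdot \frac{f(w_1^{-1})}{f(z_1^{-1})} \, \frac{F\big(X^{[1,s]};z_1\big)}{F\big(X^{[1,s]};w_1\big)} \, \frac{w_1^{b_1} z_1^{-b_1-1}}{z_1 - w_1} \\
= J \cdot \frac{\Phi_s(z_1)}{\Phi_s(w_1)} \, w_1^{b_1} z_1^{-b_1-1} \left( \frac{1}{z_1 - w_1} \prod_{k=2}^d \frac{(z_1 - z_k)(w_1 - w_k)}{(z_1 - w_k)(w_1 - z_k)} \right).
\end{multline*}
By (\ref{cauchy}), the expression in parentheses is the ratio of the determinant in (\ref{multiple}) to the determinant in $J$. So this is the integrand of (\ref{multiple}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{process}]
Multiply (\ref{multiple}) by $Z$. The right side is holomorphic on the unit polydisc, so its Taylor series converges to it at the given numerical values of $X^{(1)}, \ldots, X^{(m)}$. The left side is a sum of polynomials $\mathcal{W}(\lambda,\mu)$ with nonnegative coefficients, so its terms may be summed in any order. Hence (\ref{multiple}) holds for these numerical values.

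Expand the determinant in (\ref{multiple}) over permutations $\sigma$. Each term is a product of $d$ double integrals, in the pairs $(z_j, w_{\sigma(j)})$. Therefore
\[
\rho_{\mathbf{S}}(T) = \det\left[ \frac{1}{(2\pi\ii)^2} \oint\oint \frac{\Phi_{a_j}(z_j)}{\Phi_{a_k}(w_k)} \, \frac{w_k^{b_k} z_j^{-b_j-1}}{z_j - w_k} \, dw_k \, dz_j \right]_{j,k=1}^d,
\]
where $|z_j| > |w_k|$ if and only if $j \le k$. The functions $\Phi_s$ are holomorphic and nonzero on the annulus $\theta < |z| < \theta^{-1}$, so within it each entry depends only on the order of its two radii.

If $j \le k$, then $a_j \le a_k$, and the order is the one prescribed in (\ref{kernel}). The order is also the prescribed one if $j > k$ and $a_j > a_k$. In the remaining case, $j > k$ and $a_j = a_k$, we have $b_j \ne b_k$. Moving the $z_j$-circle outside the $w_k$-circle then changes the entry by the contribution of the pole $z_j = w_k$, which is
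\[
\frac{1}{2\pi\ii} \oint w_k^{b_k - b_j - 1} \, dw_k = 0.
\]
In all cases, the $(j,k)$ entry is $K(a_j,b_j;a_k,b_k)$.
\end{proof}

\begin{rem}
\label{formal}
Both sides of $Z \rho_{\mathbf{S}}(T) = Z \det[K(a_j,b_j;a_k,b_k)]$ are power series in the entries of all $2m$ alphabets, and both converge near the origin. They agree at all small nonnegative values, so they agree coefficient by coefficient. They are also symmetric in each alphabet and unchanged when zeros are appended. Theorem \ref{process} therefore holds as a formal identity of symmetric functions in $2m$ infinite sets of variables, which is the setting of \cite[Remark 1.1.3]{A} and \cite[Theorem 2.2]{BR}.
\end{rem}

\end{document}
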